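\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\allowdisplaybreaks

\title[A converse of Stanley's theorem]{Difference operators for partitions and a converse of Stanley's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Stanley proved that symmetric functions of the squared hook lengths have polynomial Plancherel averages. Han and Xiong showed that these functions are $D$-polynomials, which extends the theorem to skew shapes, and with Dehaye they treated hook lengths modulo $t$. We prove converses of these results. A function of polynomial growth that depends only on the multiset of hook lengths is a $D$-polynomial if and only if it is a polynomial in the size and the even power sums of the hook lengths. We obtain such a classification for every modulus $t$; for $t\geq 3$ it includes odd powers. For each fixed inner shape, the symmetric functions of squares form a maximal algebra of symmetric functions with polynomial averages. We also show that the Han--Xiong degree bound is attained, and give a skew form of the Okada--Panova formula.
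\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The purpose of this paper is to decide which statistics of hook lengths satisfy the polynomiality theorems of Stanley \cite{stan} and of Han and Xiong \cite{HX}. Those theorems give a sufficient condition, and we show that it is necessary. The main results are Theorems \ref{th:main1} and \ref{th:main2}.

We begin with notation; see \cite{mac} for background. A box $\square$ of a partition $\la$ has hook length $h_\square$ and content $c_\square$. Let $H_\la$ be the product of the hook lengths, and let $f_{\la/\mu}$ count the standard Young tableaux of shape $\la/\mu$, with $f_\la=f_{\la/\emptyset}$. For a symmetric function $F(z_1,z_2,\ldots)$ we abbreviate $F(h_\square:\square\in\la)$ to $F(h)$ and $F(h_\square^2:\square\in\la)$ to $F(h^2)$. We write $p_\nu$ for the power sum symmetric functions and $n^{\downarrow k}=n(n-1)\cdots(n-k+1)$.

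The difference operator of \cite{HX} is $Dg(\la)=\sum_{\la^+}g(\la^+)-g(\la)$, where $\la^+$ is $\la$ with one box added. We use it in the form
\begin{equation}\label{eq:partial}
\partial g(\la):=H_\la D\Bigl(\frac{g(\la)}{H_\la}\Bigr).
\end{equation}
A function $g$ is a \emph{$D$-polynomial} if $\partial^{r+1}g=0$ for some $r$, and the least such $r$ is its \emph{degree}. By \cite[Theorem 3.2]{HX}, the \emph{skew average} of $g$ over a partition $\mu$ satisfies
\begin{equation}\label{eq:avg}
E_{\mu,n}(g):=H_\mu\sum_{|\la/\mu|=n}\frac{f_{\la/\mu}}{H_\la}\,g(\la)=\sum_{j=0}^n\binom nj\partial^jg(\mu).
\end{equation}
For $\mu=\emptyset$ this is the Plancherel average. Stanley \cite{stan}, settling a conjecture of Han, proved that $E_{\emptyset,n}(F(h^2))$ is a polynomial in $n$. This was strengthened as follows.

\begin{thm}[Han--Xiong \cite{HX}]\label{th:HX}
For $\nu=(\nu_1,\ldots,\nu_\ell)$, the function $p_\nu(h^2)$ is a $D$-polynomial of degree at most $|\nu|+\ell$. Hence $E_{\mu,n}(F(h^2))$ is a polynomial in $n$ for every partition $\mu$ and every symmetric function $F$.
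\end{thm}

Now fix an integer $t\geq1$ and a $t$-core $\omega$. Let $\cP_\omega$ be the set of partitions with $t$-core $\omega$, ranked by $\|\la\|=(|\la|-|\omega|)/t$. In the definitions above, add $t$-hooks instead of boxes. Replace $H_\la$ by the product $H^{(t)}_\la$ of the hook lengths divisible by $t$, replace $f_{\la/\mu}$ by the number $f^{(t)}_{\la/\mu}$ of ways to reach $\la$ from $\mu$ by adding $t$-hooks, and sum over $\|\la\|=\|\mu\|+n$. This defines $\partial$, $E_{\mu,n}$ and \emph{$D_t$-polynomials} on $\cP_\omega$, and \eqref{eq:avg} still holds \cite[Theorem 2.3]{DHX}. We put $E_n=E_{\omega,n}$. The original setting is $t=1$, $\omega=\emptyset$.

\begin{thm}[Dehaye--Han--Xiong \cite{DHX}]\label{th:DHX}
Every product of sums of the forms
$$
\sum_{h_\square\equiv\pm j\ (\mathrm{mod}\ t)}h_\square^{2k}
\qquad\text{and}\qquad
\sum_{c_\square\equiv j\ (\mathrm{mod}\ t)}c_\square^{k}
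\qquad(j,k\geq0)
$$
is a $D_t$-polynomial on $\cP_\omega$.
\end{thm}

Olshanski \cite{ols} proved polynomiality for all shifted symmetric functions and for the Jack deformation, and Han and Xiong \cite{gelfand} recently did so for the Gelfand measure. In the opposite direction, we know only of results on particular statistics. Stanley \cite{stan} observed that the average of $\sum_i\la_i^2$ is not a polynomial. The asymptotic expansion of the average of $\sum_\square h_\square$ contains logarithms \cite{sch,distinct}, and the same statistic is a counterexample in the Gelfand setting \cite{gelfand}.

\begin{defi}
A function $g:\cP_\omega\to\mathbb{C}$ is a \emph{hook statistic} if $g(\la)$ depends only on the multiset of hook lengths of $\la$. It has \emph{moderate growth} if $E_n(|g|^\gamma)$ is bounded by a polynomial in $n$ for some $\gamma>1$. This holds, for instance, if $|g(\la)|$ is bounded by a polynomial in $|\la|$.
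\end{defi}

A \emph{quasi-polynomial of period $t$} is a function $w(x)=\sum_{k=0}^da_k(x)x^k$ on $\mathbb{Z}$ with $t$-periodic coefficients $a_k$. It is \emph{even} if $w(-x)=w(x)$. For any function $w$ put
$$S_w(\la):=\sum_{\square\in\la}w(h_\square).$$
We can now state the two main theorems.

\begin{thm}\label{th:main1}
Let $g$ be a hook statistic of moderate growth on $\cP_\omega$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E_{\mu,n}(g)$ is a polynomial in $n$ for every $\mu\in\cP_\omega$.
\item[(b)] $g$ is a $D_t$-polynomial.
\item[(c)] $g$ is a polynomial in the sums $S_w$, where $w$ runs over the even quasi-polynomials of period $t$.
\end{enumerate}
For $t=1$, condition \textup{(c)} says that $g$ is a polynomial in $|\la|,p_1(h^2),p_2(h^2),\ldots$.
\end{thm}

For $t\geq3$ the list in (c) contains odd powers, such as $\sum_\square\bigl(\frac{h_\square}{3}\bigr)h_\square$ with the Legendre symbol when $t=3$. In general the hook sums of Theorem \ref{th:DHX} do not generate these (Example \ref{ex:odd}).

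For symmetric functions, a single inner shape is enough for the converse.

\begin{thm}\label{th:main2}
Let $t=1$, let $\mu$ be a given partition, and let $F$ be a symmetric function with rational coefficients. The following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is a symmetric function of $z_1^2,z_2^2,\ldots$.
\item[(b)] $F(h)$ is a $D$-polynomial.
\item[(c)] For every symmetric function $G$, the average $E_{\mu,n}(F(h)G(h^2))$ agrees with a polynomial for all large $n$.
\end{enumerate}
If all monomials of $F$ have nonnegative coefficients, then \textup{(c)} is needed only for $G=1$.
\end{thm}

Thus no strictly larger algebra of symmetric functions can replace the functions of squares in Stanley's theorem, or in Theorem \ref{th:HX} for any one $\mu$. In particular, $E_{\mu,n}(p_\nu(h))$ is a polynomial exactly when all parts of $\nu$ are even.

Theorem \ref{th:main1} rests on an analogue of Liouville's theorem, which applies to arbitrary functions. Let $\bA_\omega$ be the algebra generated by the content sums in Theorem \ref{th:DHX}. For $t=1$ it is the Kerov--Olshanski algebra of shifted symmetric functions \cite{KO}.

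\begin{thm}\label{th:liouville}
For a function $g$ of moderate growth on $\cP_\omega$, each of the conditions \textup{(a)} and \textup{(b)} of Theorem \ref{th:main1} is equivalent to $g\in\bA_\omega$.
\end{thm}

The same proof gives the converse of Olshanski's theorem for the Jack deformation (Example \ref{ex:jack}).

Next we find the degrees. Let $K_r=\frac{(2r)!\,(2r+1)!}{r!\,(r+1)!^2}$ be the Okada constants.

\begin{thm}\label{th:degree}
For $1\leq i\leq\ell$, let $w_i$ be an even quasi-polynomial of period $t$ and degree at most $2\nu_i$, whose coefficient of $x^{2\nu_i}$ has mean $b_i$ over a period. Put $d=\nu_1+\cdots+\nu_\ell+\ell$. Then
$$
\partial^d\bigl(S_{w_1}\cdots S_{w_\ell}\bigr)=d!\,t^d\prod_{i=1}^\ell\frac{b_iK_{\nu_i}}{(\nu_i+1)!}
\qquad\text{on }\cP_\omega .
$$
In particular, for $t=1$ the function $p_\nu(h^2)$ and all its skew averages have degree exactly $|\nu|+\ell$.
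\end{thm}

For $t=1$ and $\mu=\emptyset$, the leading coefficient of the average can also be read off from the limit shape of Plancherel partitions. A parallel theorem for the Gelfand measure is in \cite{gelfand}.

The Okada--Panova formula \cite{panova} states that $E_n(S_w)=K_r\binom n{r+1}$ for $t=1$ and $w(x)=\prod_{j=1}^r(x^2-j^2)$. Han and Xiong obtained a skew version for $r=1$ and remarked that they had no such formula for general $r$. By \eqref{eq:avg}, the next theorem gives one for every $w$. Put $\delta(u)=u-2+u^{-1}$. For a nonempty partition $\rho$ of $k$, define
\begin{align*}
T_\rho(u)&:=\frac{(1-u^{-1})^k}{\delta(u)}\prod_i(u^{\rho_i}-1),\\
c_\rho(w)&:=\frac{(-1)^k}{k!}\sum_{m\geq1}w(m)\,[u^mv^0]\,T_\rho(u)T_\rho(v)\bigl(\delta(v)-\delta(u)\bigr),
\end{align*}
and let $c_\emptyset(w)=0$. Here $T_\rho$ is a Laurent polynomial, so the sum is finite. Let $z_\rho$ be the centralizer order of the cycle type $\rho$. The \emph{normalized character} \cite{KO} is $p^\#_\rho(\la)=n^{\downarrow k}\chi^\la(\rho\cup1^{n-k})/f_\la$ for $n=|\la|\geq k$, and is $0$ for $n<k$.

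\begin{thm}[Skew Okada--Panova formula]\label{th:explicit}
Let $t=1$. For every function $w$, every partition $\mu$ and every $j\geq0$,
$$
\partial^jS_w(\mu)=\sum_{|\rho|\leq|\mu|}\frac{c_{\rho\cup1^j}(w)}{z_\rho}\,p_\rho^\#(\mu).
$$
\end{thm}

Finally, the growth condition and the factor $G$ cannot be dropped.

\begin{prop}\label{prop:sharp}
Let $t=1$.
\begin{enumerate}
\item[(a)] There is a hook statistic $g\notin\bA_\emptyset$ with $\partial g=0$ and $E_n(|g|)=2$ for all $n$. So $\gamma=1$ is not enough in Theorems \ref{th:main1} and \ref{th:liouville}.
\item[(b)] If $\psi(n)>0$ grows faster than every power of $n$, there is a function $g\notin\bA_\emptyset$ with $\partial g=0$ and $|g(\la)|\leq\psi(|\la|)$.
\item[(c)] For every $\mu$ there is a symmetric function $F$, not a function of the squares, such that $E_{\mu,n}(F(h))=0$ for all $n$.
\end{enumerate}
\end{prop}

Three points remain open. We do not know whether $g$ in (b) can be taken to be a hook statistic. We prove Theorem \ref{th:main2} only for $t=1$. When the leading terms given by Theorem \ref{th:degree} cancel, we can describe the degree only through the expansion \eqref{eq:expand} below.

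The paper is organized as follows. Section \ref{sec:growth} proves an abstract Liouville theorem, and Section \ref{sec:corner} deduces Theorem \ref{th:liouville} from it. In Section \ref{sec:hook} we prove Theorem \ref{th:main1} by comparing partitions with the same hook lengths. Section \ref{sec:degree} computes the degrees. In Section \ref{sec:primes} we prove Theorem \ref{th:main2} by finding large primes in the denominators of the averages. Sections \ref{sec:explicit} and \ref{sec:sharp} contain the proofs of Theorem \ref{th:explicit} and Proposition \ref{prop:sharp}.

\section{$D$-polynomials of moderate growth}\label{sec:growth}
In this section we work with a weighted form of Stanley's differential posets \cite{diff}. The main result is Theorem \ref{th:abstract}.

Let $\cP$ be a set with a rank function $\|\cdot\|$, having finitely many elements of each rank $n\geq0$ and a single element $\omega$ of rank $0$. Let $V_n$ be the complex vector space with orthonormal basis $\{e_\la:\|\la\|=n\}$. Let $U$ be a linear operator with nonnegative matrix entries that maps each $V_n$ to $V_{n+1}$ and satisfies $U^*U-UU^*=1$. Put $d_{\la/\mu}=\langle U^{\|\la\|-\|\mu\|}e_\mu,e_\la\rangle$, and assume that $d_\la:=d_{\la/\omega}>0$ for all $\la$.

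To a function $g$ on $\cP$ we attach the formal sums
$$
A_n(g)=\frac1{n!}\sum_{\|\la\|=n}g(\la)d_\la e_\la,\qquad A(g)=\sum_{n\geq0}A_n(g),\qquad \hat g=e^{-U}A(g).
$$
The map $g\mapsto\hat g$ is a bijection onto $\prod_nV_n$. Define $\partial$ by $A(\partial g)=(U^*-1)A(g)$. For $\|\mu\|=k$ put
\begin{equation}\label{eq:absavg}
E_{\mu,n}(g):=(1+\partial)^ng(\mu)=\frac{k!}{d_\mu}\,\langle A_{k+n}(g),U^ne_\mu\rangle .
\end{equation}
Then $E_n=E_{\omega,n}$ is the average for the probability weights $d_\la^2/n!$. For $v\in\bigoplus_n V_n$, let $v^\#$ be the function with $A(v^\#)=e^Uv$. If $\|\mu\|=k\leq n=\|\la\|$, then $d_\la\geq d_{\la/\mu}d_\mu$ gives
\begin{equation}\label{eq:esharp}
0\leq e_\mu^\#(\la)=n^{\downarrow k}\,\frac{d_{\la/\mu}}{d_\la}\leq\frac{n^k}{d_\mu}.
\end{equation}

Let $V_k^0=V_k\cap\ker U^*$. For $\phi\in V_k^0$ we have $U^*U^j\phi=jU^{j-1}\phi$. Since $V_n=V_n^0\oplus UV_{n-1}$, it follows, as in \cite{diff}, that $V_n$ is the orthogonal sum of the spaces $U^{n-k}V_k^0$, and that $\langle U^j\phi,U^j\phi'\rangle=j!\langle\phi,\phi'\rangle$ for $\phi,\phi'\in V_k^0$. So there is a unique expansion
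\begin{equation}\label{eq:expand}
\hat g=\sum_{j,k\geq0}\frac{U^j\phi_{j,k}}{j!},\qquad\phi_{j,k}\in V_k^0 .
\end{equation}
From $U^*e^U=e^U(U^*+1)$ we get $\widehat{\partial g}=U^*\hat g$. Therefore $\partial^{r+1}g=0$ if and only if $\phi_{j,k}=0$ for all $j>r$ and all $k$.

\begin{lem}\label{lem:pair}
Let $\phi\in V_k^0$ and $n\geq k$, and put $c(n)=\sum_{j}\binom{n-k}j\langle\phi_{j,k},\phi\rangle$. Then
$$E_n\bigl(g\,\overline{\phi^\#}\bigr)=n^{\downarrow k}c(n).$$
Moreover, $c(n)$ is a linear combination of the averages $E_{\mu,n-k}(g)$ with $\|\mu\|=k$, whose coefficients do not depend on $n$.
\end{lem}
\begin{proof}
By \eqref{eq:expand},
$$A_n(g)=\sum_{j+m\leq n}\frac{U^{n-m}\phi_{j,m}}{j!\,(n-m-j)!},$$
so $c(n)=\langle A_n(g),U^{n-k}\phi\rangle$. The second claim now follows from \eqref{eq:absavg}. For the first, note that $E_n(g\overline{\phi^\#})=n!\langle A_n(g),A_n(\phi^\#)\rangle$ and $A_n(\phi^\#)=U^{n-k}\phi/(n-k)!$.
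\end{proof}

\begin{thm}\label{th:abstract}
Let $1<\gamma\leq2$ and $1/\gamma+1/\gamma'=1$. Suppose that $E_n(|g|^\gamma)=O(n^{\gamma a})$ and that $E_{\mu,n}(g)$ is a polynomial in $n$ for every $\mu$. Then $\phi_{j,k}=0$ whenever $j+k/\gamma'>a$. In particular, $\hat g$ is a finite sum.

Conversely, if $\hat g$ is a finite sum, then $g$ has polynomial growth and is annihilated by a power of $\partial$.
\end{thm}
\begin{proof}
Let $\phi\in V_k^0$. Lemma \ref{lem:pair}, applied to the function $\phi^\#$, gives $E_n(|\phi^\#|^2)=O(n^k)$. By \eqref{eq:esharp} we have $|\phi^\#|=O(n^k)$ on rank $n$. Since $\gamma'\geq2$, these bounds give $E_n(|\phi^\#|^{\gamma'})=O(n^{k(\gamma'-1)})$. By H\"older's inequality,
$$
n^{\downarrow k}c(n)=O(n^{a+k/\gamma}),\qquad\text{that is,}\qquad c(n)=O(n^{a-k/\gamma'}).
$$
By Lemma \ref{lem:pair}, $c(n)$ is a polynomial for $n\geq k$. Its degree is therefore at most $a-k/\gamma'$, and it vanishes if this number is negative. Its $j$-th difference at $n=k$ is $\langle\phi_{j,k},\phi\rangle$. Taking $\phi=\phi_{j,k}$ proves the first part. The converse follows from \eqref{eq:esharp} and $\widehat{\partial g}=U^*\hat g$.
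\end{proof}

\begin{example}\label{ex:jack}
Let $\theta>0$. Take for $e_\la$ the Jack functions $P^{(1/\theta)}_\la$ scaled to unit length, and let $U$ be multiplication by $\sqrt\theta\,p_1$. The assumptions above hold, and $d_\la^2/n!$ is the Jack--Plancherel measure \cite[Section 5]{ols}. By \eqref{eq:esharp} and \cite[Proposition 5.2]{ols}, the $e_\mu^\#$ span the algebra of $\theta$-shifted symmetric functions. So these are the only functions of moderate growth whose skew Jack--Plancherel averages are all polynomials.
\end{example}

\section{Corner polynomials of partitions}\label{sec:corner}
In this section we describe $\bA_\omega$ in terms of a Laurent polynomial attached to each partition, and prove Theorem \ref{th:liouville}.

Call the elements of $\cB(\la)=\{\la_i-i:i\geq1\}$ \emph{beads}, and the other integers \emph{holes}. The boxes of $\la$ correspond to the pairs $a<b$ with $a$ a hole and $b$ a bead, and the hook length is $b-a$. Define the \emph{corner polynomial}
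$$
\Phi_\la(u):=(u-1)\sum_{b\in\cB(\la)}u^b .
$$
It is a Laurent polynomial whose nonzero coefficients are $1,-1,1,\ldots,-1,1$ in this order. The coefficients $1$ and $-1$ occur at the contents of the addable and the removable boxes respectively. Hence $\Phi_\la(e^z)=\sum_kq_k(\la)z^k/k!$, where the $q_k$ are the functions of \cite{ols} and \cite[Section 6]{HX}. We have $q_0=1$ and $q_1=0$.

The next identities are known in equivalent forms; see \cite[Section 7]{HX} and \cite[Section 13]{CMZ}.

\begin{lem}\label{lem:corner}
For every partition $\la$,
\begin{align}
\Phi_\la(u)&=1+\delta(u)\sum_{\square\in\la}u^{c_\square},\label{eq:content}\\
\Phi_\la(u)\Phi_\la(u^{-1})&=1+\delta(u)\sum_{\square\in\la}\bigl(u^{h_\square}+u^{-h_\square}\bigr).\label{eq:hook}
\end{align}
\end{lem}
\begin{proof}
Adding a box of content $c$ moves a bead from $c-1$ to $c$, and so adds $\delta(u)u^c$ to $\Phi_\la$. Since $\Phi_\emptyset=1$, this proves \eqref{eq:content}.

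Let $\beta$ be the indicator function of $\cB(\la)$, and let $N(m)=\sum_x(1-\beta(x))\beta(x+m)$. Then $N(0)=0$, and $N(m)$ counts the hooks of length $m$ for $m\geq1$. The coefficient of $u^m$ on the left of \eqref{eq:hook} is
$$\sum_x\bigl(\beta(x+m-1)-\beta(x+m)\bigr)\bigl(\beta(x-1)-\beta(x)\bigr)=N(m-1)-2N(m)+N(m+1).$$
So the two sides agree in positive degrees. Both are invariant under $u\mapsto u^{-1}$ and equal $1$ at $u=1$.
\end{proof}

By \eqref{eq:content}, the conjugate partition satisfies $\Phi_{\la'}(u)=\Phi_\la(u^{-1})$.

We recall the Littlewood decomposition \cite[I.1, Example 8]{mac}. For $0\leq i<t$ write $\{y:ty+i\in\cB(\la)\}=\cB(\la^i)+n_i$. The vectors $(n_0,\ldots,n_{t-1})\in\mathbb{Z}^t$ with sum zero are in bijection with the $t$-cores, and $\la\mapsto(\la^0,\ldots,\la^{t-1})$ maps $\cP_\omega$ bijectively onto all $t$-tuples of partitions. Adding a $t$-hook to $\la$ amounts to adding a box to one $\la^i$, and $H_\la^{(t)}=t^{\|\la\|}\prod_iH_{\la^i}$. Splitting the beads into residue classes gives
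\begin{equation}\label{eq:little}
\Phi_\la(u)=\frac{u-1}{u^t-1}\sum_{i=0}^{t-1}u^{i+tn_i}\Phi_{\la^i}(u^t).
\end{equation}
From now on $\zeta$ denotes a $t$-th root of unity. Letting $u\to\zeta$ in \eqref{eq:little}, we get
\begin{equation}\label{eq:core}
\Phi_\la(\zeta)=1+(\zeta-1)\sum_{i=0}^{t-1}n_i\zeta^i .
\end{equation}
So the values $\Phi_\la(\zeta)$ and the $t$-core of $\la$ determine each other.

Let $\cJ_\omega$ be the set of tuples $X=(X_\zeta(z))_\zeta$ of formal power series with $X_\zeta(0)=\Phi_\omega(\zeta)$ and $X_1'(0)=0$. A \emph{polynomial on $\cJ_\omega$} is a polynomial in finitely many of the remaining coefficients. Each $\la\in\cP_\omega$ gives a point $J(\la)\in\cJ_\omega$, with $J_\zeta(\la)=\Phi_\la(\zeta e^z)$.

We apply Section \ref{sec:growth} to $\cP_\omega$ with $Ue_\la=t^{-1/2}\sum_{\la^+}e_{\la^+}$. The relation $U^*U-UU^*=1$ holds because $\cP_\omega$ is a product of $t$ Young lattices. We have $d_{\la/\mu}=t^{-(\|\la\|-\|\mu\|)/2}f^{(t)}_{\la/\mu}$ and $d_\la=\|\la\|!\,t^{\|\la\|/2}/H^{(t)}_\la$. Hence $\partial$ and $E_{\mu,n}$ are those of Section \ref{sec:intro}.

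\begin{lem}\label{lem:algebra}
For a function $g$ on $\cP_\omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\hat g$ is a finite sum.
\item[(ii)] $g$ is a polynomial in the $q_k(\la^i)$, with $k\geq2$ and $0\leq i<t$.
\item[(iii)] $g(\la)=Q(J(\la))$ for a polynomial $Q$ on $\cJ_\omega$.
\item[(iv)] $g\in\bA_\omega$.
\end{enumerate}
The polynomials in \textup{(ii)} and \textup{(iii)} are unique.
\end{lem}
\begin{proof}
Let $s_\mu^*(\la)=|\la|^{\downarrow|\mu|}f_{\la/\mu}/f_\la$. We use the following theorem of Kerov, Okounkov and Olshanski \cite{KO,OO}; see \cite[Propositions 2.4 and 3.1, Corollary 6.4]{ols}. The functions $s_\mu^*$ form a basis of the algebra generated by the sums $\sum_\square c_\square^k$ $(k\geq0)$, and this algebra is freely generated by $q_2,q_3,\ldots$.

The number $f^{(t)}_{\la/\mu}$ is a multinomial coefficient times $\prod_if_{\la^i/\mu^i}$. So \eqref{eq:esharp} gives $e_\mu^\#(\la)=t^{\|\mu\|/2}\prod_is^*_{\mu^i}(\la^i)$. This proves that (i) and (ii) are equivalent, and the uniqueness in (ii).

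Put $u=\zeta e^z$ in \eqref{eq:little}. The factor $(u-1)/(u^t-1)$ is a unit power series if $\zeta=1$, and $z^{-1}$ times a unit otherwise. The matrix $(\zeta^i)$ is invertible. Therefore the coefficients $[z^k]J_1$ and $[z^{k-1}]J_\zeta$ $(\zeta\neq1,\ k\geq2)$ arise from the $q_k(\la^i)$ by an invertible, block triangular affine substitution. This proves that (ii) and (iii) are equivalent, and the uniqueness in (iii).

By \eqref{eq:content}, the coefficients of the $J_\zeta$ generate the same algebra as the sums $\sum_\square\zeta^{c_\square}c_\square^k$. This algebra is $\bA_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:liouville}]
We may assume $\gamma\leq2$. By Theorem \ref{th:abstract} and Lemma \ref{lem:algebra}, condition (a) implies $g\in\bA_\omega$, and this implies (b). By \eqref{eq:avg}, (b) implies (a).
\end{proof}

\section{Hook statistics and $D_t$-polynomials}\label{sec:hook}
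In this section we prove Theorem \ref{th:main1} by finding all hook statistics in $\bA_\omega$. We need many pairs of partitions with the same hook lengths. Non-conjugate pairs of this kind were found by Herman and Chung \cite{HC} and by Craven \cite{craven}. The following product suits our purpose.

\begin{lem}\label{lem:product}
Let $\alpha,\beta$ be partitions and let $L>\beta_1+\beta_1'$ be an integer. There is a partition $\alpha\circ_L\beta$ with corner polynomial $\Phi_\alpha(u^L)\Phi_\beta(u)$. The partitions $\alpha\circ_L\beta$ and $\alpha\circ_L\beta'$ have the same multiset of hook lengths.
\end{lem}
\begin{proof}
The exponents of $\Phi_\beta$ lie in $[-\beta_1',\beta_1]$. So the product consists of disjoint translates of $\Phi_\beta$ with alternating signs, and its nonzero coefficients are again $1,-1,\ldots,-1,1$. Such a Laurent polynomial equals $(u-1)\sum_{b\in\cB}u^b$ for a set $\cB$ that is bounded above and contains all sufficiently negative integers. Then $\cB=\cB(\la)+m$ for a partition $\la$ and an integer $m$, and the product is $u^m\Phi_\la(u)$. Differentiating at $u=1$ gives $m=0$. The last claim follows from \eqref{eq:hook}.
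\end{proof}

Tuples of series are multiplied componentwise. Define $\widetilde X_\zeta(z)=X_{1/\zeta}(-z)$, so that $J(\la')=\widetilde{J(\la)}$. For $X=J(\la)$, identity \eqref{eq:hook} reads
\begin{equation}\label{eq:norm}
(X\widetilde X)_\zeta=1+\delta(\zeta e^z)\sum_{k\geq0}S_{w_{\zeta,k}}(\la)\frac{z^k}{k!},
\qquad w_{\zeta,k}(x):=x^k\bigl(\zeta^x+(-1)^k\zeta^{-x}\bigr).
\end{equation}
The $w_{\zeta,k}$ span the even quasi-polynomials of period $t$. Hence the functions in condition (c) of Theorem \ref{th:main1} are exactly the polynomials in the coefficients of $X\widetilde X$.

\begin{thm}\label{th:invariant}
Let $Q$ be a polynomial on $\cJ_\omega$ such that $Q(J(\la))$ is a hook statistic. Then $Q(X)$ is a polynomial in the coefficients of $X\widetilde X$.
\end{thm}
\begin{proof}
Let $Z=\{\zeta:\Phi_\omega(\zeta)=0\}$. This set is stable under Galois conjugation, and hence under inversion. By \eqref{eq:core} it contains neither $1$ nor $-1$. Let $\mathcal{Y}$ be the set of tuples $Y$ of power series with $Y_1'(0)=0$ and with $Y_\zeta(0)=1$ for all $\zeta\notin Z$. We first show that
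\begin{equation}\label{eq:flip}
Q(XY)=Q(X\widetilde Y)\qquad(X\in\cJ_\omega,\ Y\in\mathcal{Y}).
\end{equation}

Let $\sigma$ be a $t$-core with $\Phi_\sigma(\zeta)=1$ for all $\zeta\notin Z$. Take $\alpha\in\cP_\omega$, $\beta\in\cP_\sigma$ and a large $L\equiv1\pmod t$. By \eqref{eq:core}, both $\alpha\circ_L\beta$ and $\alpha\circ_L\beta'$ lie in $\cP_\omega$. With $X=J(\alpha)$ and $Y=J(\beta)$, Lemma \ref{lem:product} gives
$$Q\bigl(X(Lz)\,Y(z)\bigr)=Q\bigl(X(Lz)\,\widetilde Y(z)\bigr).$$
Both sides are polynomials in $L$, so we may put $L=1$. By the uniqueness in Lemma \ref{lem:algebra}(iii), applied to $\omega$ and to $\sigma$, identity \eqref{eq:flip} holds for all $X\in\cJ_\omega$ and $Y\in\cJ_\sigma$.

If $Z$ is empty, $\sigma=\emptyset$ proves \eqref{eq:flip}. Otherwise we define $\sigma$ by
$$\sum_in_iu^i=R(u)\prod_{\zeta\notin Z}(u-\zeta),\qquad R\in\mathbb{Z}[u],\quad\deg R<|Z|.$$
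The $n_i$ are integers with sum zero, and $\Phi_\sigma(\zeta)=1$ for $\zeta\notin Z$. By \eqref{eq:core}, the map $R\mapsto(\Phi_\sigma(\zeta))_{\zeta\in Z}$ is the restriction to $\mathbb{Z}^{|Z|}$ of an affine bijection of $\mathbb{C}^{|Z|}$. Its image is Zariski dense, and \eqref{eq:flip} follows.

If all components of $Y\in\mathcal{Y}$ are invertible, we may replace $X$ by $X/Y$ in \eqref{eq:flip}. Thus
$$Q(X)=Q(X^\circ),\qquad X^\circ:=X\widetilde Y/Y.$$
Assume that $X_\zeta'(0)\neq0$ for all $\zeta\in Z$, and choose $Y$ as follows. For $\zeta\notin Z$ let $Y_\zeta=(X_\zeta/\Phi_\omega(\zeta))^{1/2}$, with constant term $1$. Then
$$X^\circ_\zeta=\Phi_\omega(\zeta)\Bigl(\frac{(X\widetilde X)_\zeta}{|\Phi_\omega(\zeta)|^2}\Bigr)^{1/2}.$$
For each pair $\{\zeta,1/\zeta\}\subseteq Z$ let $Y_\zeta=X_\zeta/z$ and $Y_{1/\zeta}=1$. Then
$$X^\circ_\zeta=z,\qquad X^\circ_{1/\zeta}=-(X\widetilde X)_{1/\zeta}/z .$$
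In every case the coefficients of $X^\circ$ are fixed polynomials in those of $X\widetilde X$. So $Q(X)$ agrees with a polynomial in the coefficients of $X\widetilde X$ on a nonempty Zariski open set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}]
By Theorem \ref{th:liouville}, each of (a) and (b) is equivalent to $g\in\bA_\omega$. By \eqref{eq:norm} and Lemma \ref{lem:algebra}, condition (c) implies $g\in\bA_\omega$. Conversely, a hook statistic in $\bA_\omega$ satisfies (c) by Lemma \ref{lem:algebra} and Theorem \ref{th:invariant}.
\end{proof}

\begin{example}\label{ex:odd}
Let $t\geq3$ and $\omega=\emptyset$, and let $\zeta$ be non-real. By varying $X_\zeta$ we can give $(X\widetilde X)_\zeta$ any value with constant term $1$, without changing the components of $X\widetilde X$ outside $\{\zeta,1/\zeta\}$. By \eqref{eq:norm} and Lemma \ref{lem:algebra}, no $S_{w_{\zeta,k}}$ with $k$ odd is a polynomial in the sums $S_{w_{\xi,m}}$ with $\xi^t=1$ and $m$ even. The latter span the hook sums of Theorem \ref{th:DHX}.
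\end{example}

\section{The exact degree}\label{sec:degree}
In this section we prove Theorem \ref{th:degree}. We use the fact that the leading part of $\partial$ is a derivation, which goes back to Olshanski \cite[Section 6]{ols}. We also need two results for $t=1$ from \cite[Lemma 6.4 and Theorem 1.7]{HX}. First, if $x$ is the content of the added box, then $\sum_{\la^+}x^kH_\la/H_{\la^+}$ is a fixed linear combination of products $q_{k_1}q_{k_2}\cdots$ with $k_1+k_2+\cdots\leq k$. Second,
\begin{equation}\label{eq:fkmo}
\partial^{r+1}\sum_{\square\in\la}\prod_{j=0}^{r-1}(c_\square^2-j^2)=\frac{(2r)!}{(r+1)!}.
\end{equation}

Filter $\bA_\omega$ by giving $q_k(\la^i)$ the weight $k/2$. Let $f$ and $g$ have weights at most $a$ and $b$. Suppose that a box of content $x$ is added to $\la^i$. By \eqref{eq:content}, $q_k(\la^i)$ increases by $(x+1)^k-2x^k+(x-1)^k$. So the increment of $f$ has weight at most $a-1$, if $x$ is given the weight $1/2$. Now $\partial f$ is the mean increment of $f$, and $\partial(fg)-f\partial g-g\partial f$ is the mean product of the two increments. By the first result quoted, they have weights at most $a-1$ and $a+b-2$. Thus $\partial$ induces a derivation of degree $-1$ on the associated graded algebra.

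For $f$ of weight at most $a$, define the constant $\varepsilon_a(f)=\partial^af/a!$ if $a$ is an integer, and $\varepsilon_a(f)=0$ otherwise. It depends only on the part of $f$ of weight $a$. Leibniz's rule gives
\begin{equation}\label{eq:mult}
\varepsilon_{a+b}(fg)=\varepsilon_a(f)\,\varepsilon_b(g).
\end{equation}
By \eqref{eq:content}, $q_{2k}$ equals $2k(2k-1)\sum_\square c_\square^{2k-2}$ up to terms of lower weight. On functions of a single $\la^i$, the operator $\partial$ is $1/t$ times the operator \eqref{eq:partial}. Hence \eqref{eq:fkmo} gives $\varepsilon_k(q_{2k}(\la^i))=t^{-k}\binom{2k}k$.

\begin{proof}[Proof of Theorem \ref{th:degree}]
Call a series $\sum_kg_kz^k$ over $\bA_\omega$ \emph{balanced} if each $g_k$ has weight at most $k/2$. Its \emph{symbol} is $\sum_k\varepsilon_{k/2}(g_k)z^k$. Symbols are multiplicative by \eqref{eq:mult}, and the symbol of a series with constant coefficients is its constant term. Each $\Phi_{\la^i}(e^{tz})$ is balanced, with symbol
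$$\Theta(z)=\sum_{k\geq0}\frac{t^kz^{2k}}{k!^2}.$$
By \eqref{eq:little}, $J_1$ is balanced with symbol $\Theta$. For $\zeta\neq1$, the series $zJ_\zeta$ is balanced with symbol $t^{-1}(\zeta-1)\sum_i\zeta^i\,\Theta=0$.

By \eqref{eq:norm}, the series $z^2\sum_kS_{w_{\zeta,k}}z^k/k!$ is therefore balanced. Its symbol is $0$ for $\zeta\neq1$, and for $\zeta=1$ it is
$$\Theta(z)^2-1=\sum_{k\geq1}\binom{2k}k\frac{t^kz^{2k}}{k!^2}.$$
Write $w_i$ in terms of the $w_{\zeta,k}$ with $k\leq2\nu_i$. The coefficient of $w_{1,2\nu_i}$ is $b_i/2$. So $S_{w_i}$ has weight at most $\nu_i+1$, and
$$
\varepsilon_{\nu_i+1}(S_{w_i})=\frac{b_i}2\,(2\nu_i)!\binom{2\nu_i+2}{\nu_i+1}\frac{t^{\nu_i+1}}{(\nu_i+1)!^2}
=t^{\nu_i+1}\frac{b_iK_{\nu_i}}{(\nu_i+1)!}.
$$
The theorem follows from \eqref{eq:mult} and \eqref{eq:avg}.
\end{proof}

\section{Primes in the denominators of averages}\label{sec:primes}
In this section $t=1$, and we prove Theorem \ref{th:main2}. The values of a rational polynomial at integers have bounded denominators. We shall see that odd power sums put large primes into the denominators of the averages.

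Let $F$ be a symmetric function over $\mathbb{Q}$. For a vector $\mathbf{a}=(a_1,a_2,\ldots)$, let $F[\mathbf{a}]$ be the value of $F$ when each $p_r$ is replaced by $a_r$. Fix a partition $\alpha$, and let $\bp=(p_1(h),p_2(h),\ldots)$ be evaluated at $\alpha$. For $x\in\mathbb{Z}$ define vectors $\bu(x)$ and $\bv(x)$ whose even coordinates are zero and whose odd coordinates are
$$
u_r(x)=2\sum_{\text{beads }y>x}(y-x)^r,\qquad v_r(x)=2\sum_{\text{holes }y<x}(x-y)^r .
$$
Then $u_r(x)+v_r(x)$ is a polynomial in $x$. Indeed, for $\alpha=\emptyset$ it equals $2P_r(x)$, where $P_r$ is the polynomial with $P_r(m)=1^r+\cdots+m^r$; here we use $P_r(-x-1)=P_r(x)$ for odd $r$. Turning a hole $y$ into a bead adds $2(y-x)^r$.

Let $\mathbf{b}(x)=\bu(x)$ if $x$ is a bead, and $\mathbf{b}(x)=\bv(x)$ if $x$ is a hole. Define
\begin{equation}\label{eq:R}
R_F(\alpha):=\sum_{x\in\mathbb{Z}}\Bigl(F[\bp+\mathbf{b}(x)]-F[\bp+\bu(x)+\bv(x)]\Bigr).
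\end{equation}
The summand vanishes unless $x$ lies between the lowest hole and the highest bead of $\alpha$, inclusive.

\begin{lem}\label{lem:prime}
Fix a partition $\mu$, an integer $k\geq1$, and symmetric functions $F,G$ over $\mathbb{Q}$. For all sufficiently large primes $p$,
$$
p\,E_{p+k}\bigl(s_\mu^*F(h)G(h^2)\bigr)\equiv-E_k\bigl(s_\mu^*R_F\,G(h^2)\bigr)\pmod p ,
$$
both sides being $p$-integral.
\end{lem}
\begin{proof}
Let $p>2k$ and $|\la|=p+k$. The Plancherel weight $(p+k)!/H_\la^2$ is $p$-integral unless $\la$ has a hook of length $p$. In that case $\la$ arises in a unique way from a partition $\alpha$ of $k$ by moving a bead $a$ to a hole $b=a+p$.

Compare the pairs (hole, larger bead) of $\alpha$ and of $\la$. Every hook of $\alpha$ persists, with its length unchanged or increased by $p$. The new hooks have lengths $p$, $y-a$ for each bead $y$ with $a<y<b$, and $b-y$ for each hole $y$ with $a<y<b$. Modulo $p$, the new lengths are thus $0,\pm1,\pm2,\ldots,\pm(p-1)$. Wilson's theorem gives
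$$p\cdot\frac{(p+k)!}{H_\la^2}\equiv-\frac{k!}{H_\alpha^2}\pmod p.$$

We shall repeatedly use that a fixed rational polynomial sums to $0$ modulo $p$ over a complete residue system, once $p$ is large. It shows that $p_r(h)$ has congruent values at $\la$ and $\alpha$ for even $r$. Hence so does $G(h^2)$. The boxes of $\la/\alpha$ have contents $a+1,\ldots,a+p$, and $s_\mu^*$ is a rational polynomial in the content power sums. Hence $s_\mu^*(\la)\equiv s_\mu^*(\alpha)$. It remains to prove that, for fixed $\alpha$,
\begin{equation}\label{eq:sumF}
\sum_\la F(h_\square:\square\in\la)\equiv R_F(\alpha)\pmod p .
\end{equation}

For odd $r$, passing from $\alpha$ to $\la$ increases $p_r(h)$ modulo $p$ by
$$
2\sum_{\text{beads }a<y<b}(y-a)^r\equiv2\sum_{\text{holes }a<y<b}(b-y)^r .
$$
All holes of $\alpha$ are at least $-k$, and all beads are less than $k$. So there are three kinds of moves.
\begin{enumerate}
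\item[(i)] The bead $a$ lies in $[-k,k-1]$. The increase is $u_r(a)$.
\item[(ii)] The hole $b$ lies in $[-k,k-1]$. The increase is $v_r(b)$.
\item[(iii)] $k-p\leq a<-k$. The increase is $u_r(a)=u_r(a)+v_r(a)$.
\end{enumerate}
The left side of \eqref{eq:sumF} is therefore congruent to
$$\sum_{x=-k}^{k-1}F[\bp+\mathbf{b}(x)]+\sum_{x=k-p}^{-k-1}F[\bp+\bu(x)+\bv(x)].$$
Subtract the sum of the polynomial $F[\bp+\bu(x)+\bv(x)]$ over $k-p\leq x<k$, which is $0$ modulo $p$. What remains is $R_F(\alpha)$.
\end{proof}

Let $\odd(\nu)$ be the number of odd parts of $\nu$, and put $W(\nu)=|\nu|+2\ell(\nu)$. Let $M(\alpha)$ be the largest hook length of a nonempty partition $\alpha$.

\begin{lem}\label{lem:euler}
If $\odd(\nu)=0$, then $R_{p_\nu}=0$. In general,
$$R_{p_\nu}=-4\odd(\nu)\,p_\nu(h)+O\bigl(M^{W(\nu)-1}\bigr),$$
where the implied constant depends only on $\nu$.
\end{lem}
\begin{proof}
The first claim is clear from \eqref{eq:R}. At most $M+1$ values of $x$ contribute to \eqref{eq:R}, and for these $u_r(x),v_r(x)\leq2M^{r+1}$. Also $p_r(h)\leq M^{r+2}$. Expand the products in \eqref{eq:R}. The terms without a factor $u_r$ or $v_r$ cancel. A term with at least two such factors is $O(M^{W(\nu)-2})$, so these terms contribute $O(M^{W(\nu)-1})$ in total. For odd $r$,
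$$\sum_{\text{beads }x}v_r(x)=\sum_{\text{holes }x}u_r(x)=2p_r(h).$$
Hence the terms with exactly one such factor contribute $-4p_\nu(h)$ for each odd part of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Theorem \ref{th:HX} shows that (a) implies (b). If (b) holds, then $F(h)\in\bA_\emptyset$ by Theorem \ref{th:liouville}. So $F(h)G(h^2)\in\bA_\emptyset$, and (c) follows.

Suppose that (c) holds for some rational $G$. For $m=|\mu|\leq N$ and any $g$,
$$E_N(s_\mu^*g)=\frac{N^{\downarrow m}}{H_\mu}\,E_{\mu,N-m}(g).$$
So $E_N(s_\mu^*F(h)G(h^2))$ is a rational polynomial for large $N$. It is then $p$-integral at $N=p+k$ for every large prime $p$. By Lemma \ref{lem:prime}, the fixed rational number $E_k(s_\mu^*R_FG(h^2))$ is divisible by all large primes. Hence
\begin{equation}\label{eq:vanish}
E_{\mu,k-m}\bigl(R_F\,G(h^2)\bigr)=0\qquad(k>m).
\end{equation}

Assume that (a) fails, and write $F=\sum_\nu a_\nu p_\nu$. Let $W$ be the largest value of $W(\nu)$ with $a_\nu\odd(\nu)\neq0$, and put
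$$F^*=\sum_{W(\nu)=W}a_\nu\odd(\nu)\,p_\nu\neq0 .$$
By Lemma \ref{lem:euler},
\begin{equation}\label{eq:main}
R_F=-4F^*(h)+O(M^{W-1}).
\end{equation}

Let $\alpha\supsetneq\mu$ have size $k$. The even power sums separate the hook multisets of partitions of $k$. So we can choose $G$ such that, on these partitions, $G(h^2)$ is the indicator of the hook multiset of $\alpha$. Both $F^*(h)$ and $M$ are hook statistics, and $\alpha$ has positive weight in \eqref{eq:vanish}. Therefore \eqref{eq:vanish} and \eqref{eq:main} give
\begin{equation}\label{eq:small}
F^*(h)=O(M^{W-1})\qquad\text{uniformly over all }\alpha\supsetneq\mu .
\end{equation}

Take a nonempty partition $\beta$, and form $\alpha$ by replacing each box of $\beta$ with an $L\times L$ square. As $L\to\infty$, we have $\alpha\supsetneq\mu$ and $M(\alpha)=O(L)$, while
$$
L^{-r-2}\sum_{\square\in\alpha}h_\square^r\longrightarrow I_r(\beta):=\sum_{\square\in\beta}\int_0^1\!\!\int_0^1(h_\square-1+\xi+\eta)^r\,d\xi\,d\eta .
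$$
So \eqref{eq:small} gives $F^*[I_1(\beta),I_2(\beta),\ldots]=0$. Now let $\beta=(Nl_1,\ldots,Nl_s)$ for a fixed partition $l$, and let $N\to\infty$. The hook lengths in row $i$ differ from $Nl_i,\ldots,2,1$ by less than $s$. Hence
$$I_r(\beta)=N^{r+1}\frac{p_{r+1}(l)}{r+1}+O(N^r).$$
Let $F^{**}\neq0$ consist of the terms of $F^*$ for which $|\nu|+\ell(\nu)$ is largest. Then $F^{**}[p_2(l)/2,\,p_3(l)/3,\ldots]=0$ for every nonempty partition $l$. This contradicts the algebraic independence of the power sums. So (c) implies (a).

Finally, let $F$ have nonnegative monomial coefficients, and assume (c) only for $G=1$. Suppose again that (a) fails. The monomial symmetric functions $m_\nu$ with $\odd(\nu)=0$ do not affect $R_F$ or $F^*$. Each other $m_\nu$ is a positive multiple of $p_\nu$ plus terms $p_\rho$ with $W(\rho)<W(\nu)$. Hence $F^*$ has nonnegative coefficients in the power sum basis.

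For a partition of $k$ we have $p_1(h)=\sum_{(i,j)}(i+j-1)\geq(k/2)^{3/2}$, since at most half of the boxes $(i,j)$ satisfy $i+j-1\leq\sqrt{k/2}$. By convexity $p_r(h)\geq k\,(p_1(h)/k)^r$. So $F^*(h)\geq ck^{W/2}$ for a constant $c>0$. On the other hand $M^{2W}\leq p_W(h^2)$, so Jensen's inequality and Theorem \ref{th:HX} give
$$
E_{\mu,k-m}(M^{W-1})=O\bigl(k^{(W+1)(W-1)/(2W)}\bigr)=o(k^{W/2}).
$$
By \eqref{eq:main}, $E_{\mu,k-m}(R_F)<0$ for large $k$. This contradicts \eqref{eq:vanish}.
\end{proof}

\section{Skew Okada--Panova formula}\label{sec:explicit}
In this section $t=1$, and we prove Theorem \ref{th:explicit}. Identify $e_\la$ with the Schur function $s_\la$. Then $U$ is multiplication by $p_1$, $U^*=\partial/\partial p_1$, and $A(g)=\sum_\la g(\la)s_\la/H_\la$. By the Frobenius formula, the function $p_\rho^\#$ of Section \ref{sec:growth} is the normalized character.

Put $[k]=u^{k/2}-u^{-k/2}$. Define an operator on symmetric functions by
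$$
\Gamma(u)f=[x^0]\,\exp\Bigl(\sum_{k\geq1}\frac{[k]\,p_kx^k}k\Bigr)\,f\big|_{p_k\mapsto p_k+[k]x^{-k}} .
$$
Lascoux and Thibon \cite[Section 3]{LT} proved that $\Gamma(u)s_\la=\bigl(1+\delta(u)\sum_\square u^{c_\square}\bigr)s_\la$. They applied this operator to $e^{p_1}$ in order to expand content sums in normalized characters. For hook lengths we apply it twice; see \cite{gelfand} for a related two-variable computation.

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Let $g(\la)=\Phi_\la(u)\Phi_\la(u^{-1})$. By \eqref{eq:content} we have $A(g)=\Gamma(u^{-1})\Gamma(u)e^{p_1}$. With $v=y/x$, this gives
$$
\hat g=[x^0y^0]\exp\Bigl([1]\Bigl(\frac1y-\frac1x\Bigr)+\sum_{k\geq1}\frac{[k]\,p_k(y^k-x^k)}k-\sum_{k\geq1}\frac{[k]^2v^k}k\Bigr).
$$
The last sum contributes the factor
$$\frac{(1-uv)(1-v/u)}{(1-v)^2}=1-\frac{\delta(u)}{\delta(v)},$$
expanded in powers of $v$. So the constant term of $\hat g$ is $1$. For a partition $\rho$ of $k\geq1$, the coefficient of $p_\rho/z_\rho$ involves only the term of degree $-k$ in $\exp([1](1/y-1/x))$. This coefficient is
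\begin{multline*}
\frac{[1]^k\prod_i[\rho_i]}{k!}\,[v^0]\,(v^{-1}-1)^k\prod_i(v^{\rho_i}-1)\Bigl(1-\frac{\delta(u)}{\delta(v)}\Bigr)\\
=\frac{(-1)^k}{k!}\,\delta(u)T_\rho(u)\,[v^0]\,T_\rho(v)\bigl(\delta(v)-\delta(u)\bigr).
\end{multline*}
By \eqref{eq:hook}, $S_w=\sum_{m\geq1}w(m)[u^m](g-1)/\delta(u)$. Hence $\widehat{S_w}=\sum_\rho c_\rho(w)p_\rho/z_\rho$. Since $U^*(p_{\rho\cup1}/z_{\rho\cup1})=p_\rho/z_\rho$, the theorem follows.
\end{proof}

\begin{example}
Let $\mu=\emptyset$, let $w$ be even, and put $\Delta w(x)=w(x+1)-2w(x)+w(x-1)$. Since $T_{1^j}=\delta^{j-1}$, for $j\geq1$ we get
$$
\partial^jS_w(\emptyset)=\frac1{2\cdot j!}\left(\binom{2j}j\Delta^{j-1}w(0)+\binom{2j-2}{j-1}\Delta^jw(0)\right).
$$
For $w(x)=\prod_{i=1}^r(x^2-i^2)$ this is $K_r$ if $j=r+1$, and $0$ otherwise. This is the Okada--Panova formula.
\end{example}

\section{Necessity of the hypotheses}\label{sec:sharp}
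In this last section we construct the functions promised in Proposition \ref{prop:sharp}.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) The indicator function of the partitions with at most one row is annihilated by $D$, and the same is true for columns. Let $g(\la)$ be $H_\la$ times the sum of the two indicators. Then $\partial g=0$ and $E_n(|g|)=2$. A partition of $n$ with hook lengths $1,2,\ldots,n$ is a hook with a single corner, hence a row or a column. So $g$ is a hook statistic. Its value at $(n)$ is at least $n!$, so $g\notin\bA_\emptyset$.

(b) Let $g=\sum_{k\geq2}a_kp_k^\#$ with $a_k=2^{-k}\inf_{n\geq1}\psi(n)/n^k>0$. Since $|p_k^\#(\la)|\leq|\la|^k$, we have $|g(\la)|\leq\psi(|\la|)$. The infinite sum $\hat g=\sum_{k\geq2}a_kp_k$ is annihilated by $U^*$. So $\partial g=0$, and $g\notin\bA_\emptyset$ by Lemma \ref{lem:algebra}.

(c) Let $w(x)=x$, so that $S_w=p_1(h)$. For a nonempty partition $\rho$ of $k$ without parts equal to $1$, Lemma \ref{lem:pair} and Theorem \ref{th:explicit} give
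$$E_n(S_w\,p_\rho^\#)=n^{\downarrow k}\sum_j\binom{n-k}jc_{\rho\cup1^j}(w).$$
We have $T_{\rho\cup1^j}=\delta^jT_\rho$. So for fixed $k$, this sequence in $n$ depends linearly on $T_\rho(u)T_\rho(v)$, whose exponents lie in $[-k,k]$. These sequences therefore span a space of dimension at most $(2k+1)^2$. Moreover $p^\#_{\rho\cup1^j}=(|\la|-|\rho|)^{\downarrow j}p_\rho^\#$. Hence the sequences $E_n(S_w\,p_\rho^\#)$, over all $\rho$ with $|\rho|\leq d$, span a space of dimension $O(d^4)$.

Let $\nu$ be a partition of $m$. The function $s_\mu^*\,p_\nu(h^2)$ lies in $\bA_\emptyset$ and is at most $|\la|^{3m+|\mu|}$. By Theorem \ref{th:abstract} with $\gamma=2$, it is a combination of the $p_\rho^\#$ with $|\rho|\leq6m+2|\mu|$. The number of partitions of $m$ grows faster than $m^4$. So for large $m$ there is a nonzero rational combination $G$ of the $p_\nu$ such that $E_n(s_\mu^*\,p_1(h)G(h^2))=0$ for all $n$. The symmetric function $F=p_1(z_1,z_2,\ldots)\,G(z_1^2,z_2^2,\ldots)$ has the required properties.
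\end{proof}

\end{document}
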